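\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\AKh}{\mathrm{AKh}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}

\title{Annular Khovanov homology and the center of the braid group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that rational annular Khovanov homology detects every power of the full twist, on any number of strands. Equivalently, it detects all of the torus links $T(n,kn)$ in the solid torus. Among closed braids, the next-to-top annular grading is enough.
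\end{abstract}

\maketitle

\section{Introduction}

Let $B_n$ be the braid group on $n\geq 2$ strands, with Artin generators $\sigma_1,\dots,\sigma_{n-1}$. The \emph{full twist}
\[\Delta^2=(\sigma_1\sigma_2\cdots\sigma_{n-1})^n\]
is central in $B_n$, and generates the center when $n\geq 3$. A braid $\sigma$ has a closure $\widehat\sigma$ in the solid torus, and the closure of $\Delta^{2k}$ is the torus link $T(n,kn)$. A link $L$ in the solid torus has a triply graded annular Khovanov homology $\AKh(L)$ \cite{APS}. Asking whether this invariant recognizes the center leads to two problems:
\begin{enumerate}
\item If $\sigma\in B_n$ and $\AKh(\widehat\sigma)\cong\AKh(\widehat{\Delta^{2k}})$, is $\sigma=\Delta^{2k}$?
\item If $L$ is any link in the solid torus and $\AKh(L)\cong\AKh(\widehat{\Delta^{2k}})$, is $L$ the closure of $\Delta^{2k}$?
\end{enumerate}

For $k=0$, Problem (1) was solved by Baldwin and Grigsby \cite{BG}. Problem (2) was then solved by Xie and Zhang \cite{XZ}, who showed that $\AKh$ tells closed braids from other links (cf.\ also \cite{GN}). Later results detect particular braids on few strands \cite{BM,Binns}, including the three-strand weaving braids \cite{Saurabh}. To our knowledge, both problems have remained open for $k\neq 0$ and general $n$. On the Floer side, link Floer homology detects $T(n,n)$ \cite{BM}, and Vidyarthi has asked whether knot Floer homology detects the center of the mapping class group of a surface with one boundary component \cite[Question 1.4]{Vid}. Problem (1) is the Khovanov-theoretic counterpart of that question.

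In this note, we answer both problems affirmatively for all $n$ and $k$, with rational coefficients (cf.\ Theorem \ref{thm:main}). For Problem (1), we need only the summand $N(\sigma)\subset\AKh(\widehat\sigma)$ in the next-to-top annular grading, which is the Hochschild homology of the Khovanov-Seidel complex of $\sigma$. Its graded Euler characteristic is the trace of the Burau matrix of $\sigma$. The Burau representation is unfaithful for $n\geq 5$ (cf.\ \cite{Big}), so the Euler characteristic does not suffice.

Here is the idea. If $N(\sigma)$ is concentrated in homological degree zero, then $\sigma$ is trivial (cf.\ Lemma \ref{lem:trivial}). One would therefore like to remove full twists from $\sigma$ one at a time. There is an exact triangle relating $N(\sigma)$, $N(\Delta^{-2}\sigma)$ and a fixed vector space of dimension $2n$. The difficulty is that the hypothesis concerns only the vector space $N(\sigma)$, and says nothing directly about the maps in this triangle. We determine the maps with two deformations. The link splitting deformation of Batson and Seed \cite{BS} controls the classes of even homological degree. The quantum deformation of Beliakova, Putyra and Wehrli \cite{BPW} then controls those of odd degree (cf.\ Proposition \ref{prop:untwist}).

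The solution to Problem (1) is purely algebraic, given Dehornoy's theorem on braid words. Gauge theory enters only through \cite{XZ}, in passing from Problem (1) to Problem (2).

\section{Annular Khovanov Homology and Khovanov-Seidel Bimodules}

In this section, we fix conventions and set up the two deformations. We work over $\Q$, and we write $m=n-1$. Complexes carry a homological grading $h$ and a quantum grading $p$, and differentials have bidegree $(h,p)=(1,0)$. We write $t^aq^bX$ for $X$ with its bidegrees raised by $(a,b)$, and we use the same variables in Poincar\'e polynomials. The difference
\[\ell=p-h\]
will play a special role.

\subsection{Annular Khovanov Homology}\label{sec:AKh}

We write $\AKh^i(L;j,f)$ for the summand in homological grading $i$, quantum grading $j$ and annular grading $f$. We will use the following facts. For the first three, see e.g.\ \cite{GLW}.
\begin{enumerate}[({A}1)]
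\item If $\sigma\in B_n$ has exponent sum $w$, then $\AKh(\widehat\sigma)$ vanishes for $f>n$. Its summand with $f=n$ is one-dimensional and lies in $(i,j)=(0,w+n)$.
\item We have $\AKh^i(L;j,f)\cong\AKh^i(L;j-2f,-f)$. The homology of the mirror of $L$ is dual to that of $L$, with all gradings negated.
\item Reversing the orientation of a sublink $L_1\subset L$ shifts $(i,j,f)$ by $(-2\lambda,-6\lambda,0)$, where $\lambda=\mathrm{lk}(L_1,L-L_1)$.
\item (Xie-Zhang \cite{XZ}) If $\AKh(L)$ is one-dimensional in its top nonzero annular grading, then $L$ is isotopic, as an unoriented link, to a closed braid.
\end{enumerate}

\begin{definition}
For $\sigma\in B_n$ with exponent sum $w$, let $N(\sigma)$ be the bigraded vector space with
\[N^{h,p}(\sigma)=\AKh^h(\widehat\sigma;\,p+w+n-2,\,n-2).\]
\end{definition}

Let $\overline\sigma$ be the image of $\sigma$ under the automorphism $\sigma_i\mapsto\sigma_i^{-1}$. By (A2),
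\begin{equation}\label{eqn:mirror}
N^{h,p}(\overline\sigma)\cong N^{-h,-p}(\sigma)^*.
\end{equation}

\subsection{Khovanov-Seidel Bimodules}\label{sec:KS}

Consider the quiver with vertices $0,1,\dots,m$ and arrows $(i|j)$ for $|i-j|=1$. Following \cite{KS}, let $A$ be the quotient of its path algebra by the relations
\[(i-1|i|i+1)=(i+1|i|i-1)=0,\qquad (i|i+1|i)=(i|i-1|i),\qquad (0|1|0)=0,\]
for $0<i<m$. We give each arrow quantum degree $-1$. The algebra $A$ has a basis consisting of the idempotents $e_0,\dots,e_m$, the arrows, and the loops $x_i=(i|i-1|i)$ for $1\leq i\leq m$. The loops are central and annihilate all arrows. It is convenient to set $x_0=x_n=0$.

Let $P_i=Ae_i$, and let $L_i$ and $L_i'$ be the simple left and right modules at the vertex $i$. Right multiplication by arrows gives complexes
\begin{equation}\label{eqn:string}
P_0\to P_1\to\cdots\to P_j.
\end{equation}
Such a complex is a resolution of the module $M_j$ spanned by $e_j$ and $(j+1|j)$, where $M_m=L_m$. For $j<m$, there is an exact sequence
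\begin{equation}\label{eqn:ses}
0\to q^{-1}L_{j+1}\to M_j\to L_j\to 0.
\end{equation}
In particular, $A$ has finite global dimension. We place $\Tor_i$ and $\HH_i$ in homological degree $-i$.

\begin{lemma}\label{lem:tor}
The Poincar\'e polynomial of $\Tor^A(L_0',L_0)$ is $\sum_{r=0}^m(tq)^{-2r}$.
\end{lemma}

\begin{proof}
By (\ref{eqn:string}), $\Tor^A(L_0',M_j)$ has Poincar\'e polynomial $(tq)^{-j}$. Downward induction on $j$, using (\ref{eqn:ses}), shows that $\Tor^A(L_0',L_j)$ has Poincar\'e polynomial $\sum_{r=0}^{m-j}(tq)^{-j-2r}$. At each step, the long exact sequence breaks into short exact sequences for reasons of parity.
\end{proof}

For $1\leq i\leq m$, let $U_i=Ae_i\otimes e_iA$. Let $\mu_i:U_i\to A$ be multiplication, and let $\eta_i:A\to U_i$ be the bimodule map with
\[\eta_i(1)=e_i\otimes x_i+x_i\otimes e_i+\sum_{|j-i|=1}(j|i)\otimes(i|j).\]
To $\sigma_i$ and $\sigma_i^{-1}$ we assign the complexes of bimodules
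\[R_i=\big[A\xrightarrow{\ \eta_i\ }tq^2U_i\big],\qquad R_i^{-1}=\big[t^{-1}U_i\xrightarrow{\ \mu_i\ }A\big],\]
and to a braid word $\omega$ the corresponding tensor product $R_\omega$ over $A$. We will often write tensor products over $A$ as juxtaposition. Up to homotopy equivalence of complexes of bimodules, $R_\omega$ depends only on the braid represented by $\omega$ \cite{KS,CK}.

For a bounded complex $X$ of graded bimodules, let
\[N(X)=\HH_*(A,X)\qquad\text{and}\qquad \Tr(X)=X/[A,X].\]
The functor $N$ is defined on the derived category. The space $\Tr(A)$ has basis $e_0,\dots,e_m$, and $\Tr(Ae_i\otimes e_jA)=e_jAe_i$. By a theorem of Keller \cite[Prop.\ 2.5]{Keller}, a finite-dimensional quotient of a path algebra which has finite global dimension has no Hochschild homology in positive degrees. Therefore
\[N(X)=H(\Tr(X))\]
whenever each term of $X$ is a sum of shifts of $A$ and of projective bimodules.

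The next lemma is due to Auroux, Grigsby and Wehrli over $\Z/2$ \cite{AGW}, and to Beliakova, Putyra and Wehrli in general \cite{BPW}. We recall the dictionary.

\begin{lemma}\label{lem:HH}
If $\omega$ represents $\sigma$, then $N(R_\omega)\cong N(\sigma)$.
\end{lemma}

\begin{proof}
The summands of $\Tr(R_\omega)$ are indexed by the resolutions of $\omega$. A resolution with turnbacks at positions $i_1,\dots,i_r$, where $r\geq 1$, contributes
\[e_{i_1}Ae_{i_2}\otimes e_{i_2}Ae_{i_3}\otimes\cdots\otimes e_{i_r}Ae_{i_1}.\]
This vanishes exactly when the closed resolution has fewer than $n-2$ essential circles. Otherwise, label all essential circles $v_+$. The two-dimensional factors $e_iAe_i$ correspond to the trivial circles, with $e_i\leftrightarrow v_+$ and $x_i\leftrightarrow v_-$. For the braid-like resolution, let $b_j$ be the generator with $v_-$ on the $j$th circle only, and identify $e_0$ with $b_1$ and $e_i$ with $b_i+b_{i+1}$. The maps $\mu_i$ and $\eta_i$ then become the annular merge and split maps.
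\end{proof}

\begin{lemma}\label{lem:pure}
The Euler characteristic $\sum_{h,p}(-1)^h\dim N^{h,p}(\sigma)$ is the number of fixed points of the permutation of $\sigma$.
\end{lemma}

\begin{proof}
If $Y=A$ or $Y=Ae_i\otimes e_jA$, then $\dim\Tr(Y)$ is the trace of $Y\otimes_A-$ on the Grothendieck group of ungraded $A$-modules. The Euler characteristic is thus the trace of $R_\omega$ on this group. Since $[P_i]=[M_{i-1}]+[M_i]$, the complex $R_i^{\pm1}$ acts on the basis $(-1)^j[M_j]$, $0\leq j\leq m$, by transposing the elements with $j=i-1$ and $j=i$.
\end{proof}

The following is the argument of Baldwin and Grigsby \cite{BG}, which rests on a vanishing result of Plamenevskaya \cite{Plam}. Hubbard and Saltz \cite{HS} observed that this vanishing already occurs one step into the annular filtration.

\begin{lemma}\label{lem:trivial}
If $N(\sigma)$ is concentrated in homological degree $0$, then $\sigma=1$.
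\end{lemma}

\begin{proof}
Suppose $\sigma\neq1$. By Dehornoy's theorem \cite{Deh}, $\sigma$ is represented by a word $\omega$ in which some generator $\sigma_i$ occurs, and occurs with only one sign. By (\ref{eqn:mirror}), we may assume that the sign is negative.

Each letter $\sigma_j^{-1}$ of $\omega$ determines a summand $e_jAe_j$ of $\Tr(R_\omega)$ in degree $-1$, in which that letter alone is replaced by $U_j$. Let $\tau$ be the functional which extracts the coefficient of $x_j$ on each such summand and vanishes on all other summands. The only summands mapping to these are those in which exactly two negative letters are replaced. On such a summand $e_jAe_{j'}\otimes e_{j'}Ae_j$, the relevant part of the differential sends $a\otimes b$ to $\pm(ab,-ba)$. Hence $\tau$ vanishes on boundaries.

Now consider the element $x_i$ in the summand determined by a letter $\sigma_i^{-1}$. It maps to zero in $\Tr(A)$, and it is killed by $\eta_j$ for all $j\neq i$. It is therefore a cycle, and $\tau(x_i)=1$. So $N(\sigma)$ is nonzero in degree $-1$.
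\end{proof}

\subsection{Two Deformations}\label{sec:deform}

The first deformation is that of Batson and Seed \cite{BS}, in the form developed by Gorsky and Hogancamp \cite{GH}. For $c=(c_1,\dots,c_n)\in\Q^n$ with distinct entries, define the central element
\[W(c)=\sum_{i=1}^m(-1)^i(c_i-c_{i+1})\,x_i.\]
Let $y$ be a variable of bidegree $(2,2)$, so that $y$ has $\ell=0$.

\begin{definition}
A \emph{deformation of type $(c,c')$} of a complex of bimodules $(X,d)$ is a $\Q[y]$-linear bimodule endomorphism $D$ of $X[y]$, of bidegree $(1,0)$, such that $D\equiv d$ mod $y$ and
\[D^2(v)=y\,\big(W(c)v-vW(c')\big).\]
\end{definition}

Let $c'$ be obtained from $c$ by exchanging $c_i$ and $c_{i+1}$, and let $\kappa=(-1)^i(c_i-c_{i+1})$. Then
\[W(c)-W(c')=\kappa\,(x_{i-1}+2x_i+x_{i+1})=\kappa\,\mu_i\eta_i(1).\]
Similarly, if $v=e_i\otimes e_i$, then
\[W(c)v-vW(c')=\kappa\,(x_i\otimes e_i+e_i\otimes x_i)=\kappa\,\eta_i\mu_i(v).\]
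We therefore obtain deformations of type $(c,c')$ by adding the backward map $y\kappa\mu_i$ to $R_i$ and the backward map $y\kappa\eta_i$ to $R_i^{-1}$.

Fix $c$ once and for all. If $\omega$ represents a pure braid, then tensoring these deformations gives a deformation of $R_\omega$ of type $(c,c)$. Since $W(c)$ is central, $A$ has the deformation $D=0$ of this type. For any deformation of type $(c,c)$, we have $D^2=0$ on $\Tr(X)[y]$. We denote the resulting complex of free $\Q[y]$-modules by $\Tr^y(X)$. Setting $y=1$ gives a complex $\Tr^1(X)$. It is graded by $\ell$, and its differential lowers $\ell$ by one.

\begin{lemma}\label{lem:lift}
Let $X$ and $Y$ be bounded complexes with deformations of type $(c,c)$. Suppose that the complex $\Hom(X,Y)$ of bimodule maps has no cohomology in degrees less than $h_0$. Then every cocycle $\varphi_0$ of degree $h_0$ extends to a chain map $\sum_jy^j\varphi_j$ between the deformations.
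\end{lemma}

\begin{proof}
Bimodule maps commute with the two actions of $W(c)$, so the deformed differential on $\Hom(X,Y)[y]$ squares to zero. The obstruction to choosing $\varphi_j$, for $j\geq1$, is a cohomology class of degree $h_0+1-2j<h_0$.
\end{proof}

\begin{lemma}\label{lem:split}
If $\omega$ represents a pure braid, then the homology of $\Tr^1(R_\omega)$ has dimension $n$ and is concentrated in $\ell=0$.
\end{lemma}

\begin{proof}
At $y=1$, the deformations of $R_i$ and $R_i^{-1}$ are isomorphic as $\ell$-graded objects, by the map which is $1$ on $A$ and $\kappa\neq 0$ on $U_i$. So we may change crossings of $\omega$ freely, and assume that $\omega$ represents the trivial braid. By Lemma \ref{lem:lift}, a homotopy equivalence $R_\omega\to A$ extends to the deformations. The induced map $\Tr^y(R_\omega)\to\Tr^y(A)$ is a quasi-isomorphism mod $y$ between finitely generated graded free complexes, and hence a homotopy equivalence. Finally, $\Tr^1(A)=\Q^n$ lies in $\ell=0$.
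\end{proof}

The second deformation is the first-order part of the quantum Hochschild homology of \cite{BPW}. Let $K=\Q[\epsilon]/(\epsilon^2)$, and let $\rho$ be the automorphism of $A\otimes K$ which multiplies an element of quantum degree $p$ by $(1+\epsilon)^p$. For a complex of bimodules $X$, let $X_\rho$ be $X\otimes K$ with the right action twisted by $\rho$. The Hochschild complex of $X_\rho$ over $K$ is free over $K$, and reduces mod $\epsilon$ to that of $X$. Its Bockstein is an operator
\[\iota:N^{h,p}(X)\to N^{h+1,p}(X),\]
which commutes with the maps induced by morphisms in the derived category of graded bimodules.

\section{Full Twist Detection: Solution To Problems (1) and (2)}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:main}
Let $n\geq2$ and $k\in\Z$.
\begin{enumerate}[(a)]
\item If $\sigma\in B_n$ and $N(\sigma)\cong N(\Delta^{2k})$ as bigraded vector spaces, then $\sigma=\Delta^{2k}$.
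\item Let $L$ be an oriented link in the solid torus. If $\AKh(L)\cong\AKh(\widehat{\Delta^{2k}})$ as triply graded vector spaces, then $L$ is isotopic, as an unoriented link, to the closure of $\Delta^{2k}\in B_n$. If $k\neq0$, then $L$ carries the braid orientation or its reverse.
\end{enumerate}
\end{theorem}

The proof needs an exact triangle for the full twist. We construct it in Subsection \ref{sec:triangle}, compute its terms in Subsection \ref{sec:terms}, and return to Theorem \ref{thm:main} in Subsection \ref{sec:proof}.

\subsection{An Exact Triangle for the Full Twist}\label{sec:triangle}

We set
\[T=(R_1R_2\cdots R_m)^n,\qquad s=t^{2m}q^{2n},\qquad e=e_1+\cdots+e_m,\qquad B=eAe,\]
and we let $S=L_0\otimes L_0'$ be the one-dimensional bimodule at the vertex $0$.

The results of this subsection are variants of known ones. Rouquier and Zimmermann showed that the full twist acts on the zigzag algebra $B$ by a shift \cite{RZ}. The map $\alpha$ below is an analogue of the eigenmaps of Elias and Hogancamp \cite{EH}, and the resulting triangle has the shape of the $\mathbb{P}$-twists of Huybrechts and Thomas \cite{HT}. We give proofs, since we need the precise gradings and the compatibility with deformations.

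\begin{lemma}\label{lem:shift}
The complex $T$ has the following properties.
\begin{enumerate}[(a)]
\item For $1\leq i\leq m$, we have $TP_i\simeq sP_i$ and $e_iT\simeq s\,e_iA$.
\item The cohomology of $e_0Te_0$ is one-dimensional and lies in bidegree $(2m,2m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
From the definitions, $R_i^{\pm1}P_j=P_j$ if $|i-j|\geq2$, and $R_i^{\pm1}P_i\simeq(tq^2)^{\pm1}P_i$. If $|i-j|=1$, then
\[R_iP_j=[P_j\to tqP_i]\qquad\text{and}\qquad R_i^{-1}P_j=[(tq)^{-1}P_i\to P_j],\]
where the maps are given by arrows. In particular, $R_{i+1}P_i\cong tq\,R_i^{-1}P_{i+1}$ for $1\leq i<m$. Writing $Z=R_1\cdots R_m$, we deduce that $ZP_i\simeq tqP_{i+1}$ for such $i$. Also,
\begin{align*}
ZP_m&\simeq tq^2\,[P_m\to tqP_{m-1}\to\cdots\to(tq)^{m-1}P_1],\\
Z^{-1}P_1&\simeq t^{-1}q^{-2}\,[(tq)^{1-m}P_m\to\cdots\to(tq)^{-1}P_2\to P_1].
\end{align*}
So $Z^2P_m\simeq t^{m+1}q^{m+3}P_1$, and
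\[Z^nP_i\simeq(tq)^{m-1}t^{m+1}q^{m+3}P_i=sP_i.\]
Reversal of paths is an anti-automorphism of $A$ which takes $R_\omega$ to the complex of the reversed word. Since the reverse of $\Delta^2$ is $\Delta^2$, the statement about $e_iT$ follows.

For (b), write $\Delta^2=\sigma_1\cdots\sigma_m\sigma_m\cdots\sigma_1\,\omega$, where $\omega$ is a word in $\sigma_2,\dots,\sigma_m$. Then $R_\omega P_0=P_0$, and
\[R_m\cdots R_1P_0=[P_0\to tqP_1\to\cdots\to(tq)^mP_m].\]
By (\ref{eqn:string}), this complex of projectives is quasi-isomorphic to $(tq)^mL_m$. Likewise, $e_0R_1\cdots R_m$ is quasi-isomorphic to $(tq)^mL_m'$. Thus $e_0Te_0$ is quasi-isomorphic to
\[(tq)^mL_m'\otimes_A[P_0\to\cdots\to(tq)^mP_m]=(tq)^{2m}\Q.\qedhere\]
\end{proof}

\begin{proposition}\label{prop:alpha}
The complex $T$ is homotopy equivalent to a complex supported in degrees $h\leq2m$. Moreover, there is a chain map $\alpha:T\to sA$ with the following properties.
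\begin{enumerate}[(a)]
\item The map $\alpha$ extends to a chain map between the deformations of type $(c,c)$.
\item Let $Q$ be the shifted mapping cone of $\alpha$, which fits into an exact triangle $Q\to T\to sA\to t^{-1}Q$. Then the cohomology of $Q$ is the bimodule
\[t^{2m}q^{2m}S\ \oplus\ t^{2m+1}q^{2m+2}S.\]
\end{enumerate}
\end{proposition}

\begin{proof}
Call a bimodule \emph{special} if it is a sum of shifts of bimodules $Ae_i\otimes e_jA$ with $i,j\geq1$. If $Y$ is special, then $Y$ is projective, and multiplication $Ye\otimes_BeA\to Y$ is an isomorphism. The terms of $T$ in positive degrees are special.

Suppose that the highest nonzero term lies in degree $h>2m$. Then $H^h(T)$ is a quotient of this term, so it is generated by $H^h(T)e$. The latter vanishes by Lemma \ref{lem:shift}(a). The last differential is therefore a split surjection, and can be cancelled. Repeating this, we obtain a complex $T'\simeq T$ supported in degrees $h\leq2m$, whose terms in positive degrees are special.

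We claim that $H=H^{2m}(T)e$ is isomorphic to $q^{2n}Ae$ as an $(A,B)$-bimodule. By Lemma \ref{lem:shift}(a), $He_i\cong q^{2n}P_i$ as a left module. Choose a generator $g_i\in e_iHe_i$ of degree $2n$ for each $i\geq 1$. The right action is then given by
\[g_ib=\phi(b)g_j\qquad(b\in e_iBe_j),\]
for a graded algebra endomorphism $\phi$ of $B$ which fixes the idempotents. The $y$-linear term of the deformation of $T$ is a homotopy between the left and right actions of $W(c)$. Since every coefficient of $W(c)$ is nonzero, it follows that $\phi(x_i)=x_i$ for all $i$. So $\phi$ multiplies the arrows $(i|i+1)$ and $(i+1|i)$ of $B$ by mutually inverse scalars. Rescaling $g_2,\dots,g_m$ in turn makes $\phi$ the identity, which proves the claim.

Define $\alpha$ on the top term of $T'$ as the composite
\[(T')^{2m}\cong(T')^{2m}e\otimes_BeA\to H\otimes_BeA\cong q^{2n}Ae\otimes_BeA\to q^{2n}A.\]
Its composite with the differential vanishes on $(T')^{2m-1}e$, and hence on the special bimodule $(T')^{2m-1}$. So we obtain a chain map $\alpha:T\simeq T'\to sA$. The complex $\Hom(T',A)$ vanishes in degrees less than $-2m$, so (a) follows from Lemma \ref{lem:lift}.

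By construction, $\alpha$ restricts to a quasi-isomorphism $Te\to sAe$. Thus $H(Q)e=0$. By Lemma \ref{lem:shift}(a), the map on cohomology induced by $eT\to s\,eA$ can be identified with an endomorphism of the right module $eA$. Such an endomorphism is left multiplication by an element of $B$. This element is a unit, because the map restricts to an isomorphism on $eAe$. Thus $eH(Q)=0$ as well, and $H(Q)=H(e_0Qe_0)$ is a sum of shifts of $S$. Finally, $s\,e_0Ae_0$ is one-dimensional in bidegree $(2m,2m+2)$. Comparing this with Lemma \ref{lem:shift}(b) gives (b).
\end{proof}

Let $X=R_\omega$ for a word $\omega$. Tensoring the triangle with $X$ gives a long exact sequence
\begin{equation}\label{eqn:les}
\cdots\to N(QX)\xrightarrow{\ \pi\ }N(TX)\to sN(X)\xrightarrow{\ \partial\ }N(QX)\to\cdots,
\end{equation}
in which $\partial$ has bidegree $(1,0)$. When $\omega$ represents a pure braid, Proposition \ref{prop:alpha}(a) provides a deformation of $QX$. The map $\pi$ is then the reduction mod $y$ of the map induced by a chain map
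\[\pi^y:\Tr^y(QX)\to\Tr^y(TX).\]

\subsection{The Terms of the Triangle}\label{sec:terms}

\begin{proposition}\label{prop:Q}
Let $X=R_\omega$, where $\omega$ represents a pure braid.
\begin{enumerate}[(a)]
\item The homology of $\Tr^1(QX)$ has dimension $2n$. At $y=1$, the map $\pi^y$ induces an isomorphism on homology in $\ell=0$.
\item The space $N(QX)$ has a basis $u_0,\dots,u_m,v_0,\dots,v_m$, where $u_r$ has bidegree $(2r,2r)$ and $v_r$ has bidegree $(2r+1,2r+2)$.
\item For $0\leq r<m$, the class $\iota(v_r)$ is a nonzero multiple of $u_{r+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:split}, the homologies of $\Tr^1(TX)$ and $s\Tr^1(X)$ have dimension $n$, and lie in $\ell=0$ and $\ell=2$, respectively. The long exact sequence at $y=1$ gives (a).

Since $SU_i=0$ for all $i$, we have $SX=S$. By Proposition \ref{prop:alpha}(b), $QX$ is therefore an extension, in the derived category, of $t^{2m+1}q^{2m+2}S$ by $t^{2m}q^{2m}S$. Such an extension is classified by an element $\delta$ of $\Ext^2(S,S)$, taken in the category of bimodules.

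Let $F\to L_0$ and $F'\to L_0'$ be graded projective resolutions, so that $F\otimes F'$ resolves $S$. The quiver has no loop at $0$, so $\Ext^1_A(L_0,L_0)=0$. By the K\"unneth formula,
\[\delta=f\otimes1+1\otimes g,\]
where $f$ and $g$ are chain maps of bidegree $(2,2)$ on $F$ and $F'$. We may thus replace $QX$ by the complex consisting of two shifted copies of $F\otimes F'$ joined by $\delta$.

Now $\Tr(F\otimes F')=F'\otimes_AF$ has homology $V=\Tor^A(L_0',L_0)$. So $N(QX)$ is the homology of
\[f_*+g_*:\ t^{2m+1}q^{2m+2}V\to t^{2m}q^{2m}V.\]
By Lemma \ref{lem:tor}, $\dim V=n$. On the other hand, $\dim N(QX)\geq2n$ by (a), since the dimension of homology at $y=0$ is at least that at $y=1$. It follows that
\begin{equation}\label{eqn:fg}
f_*+g_*=0,
\end{equation}
and Lemma \ref{lem:tor} gives (b).

Next, we compute the rank of $g_*$. Since $U_iL_0=0$ for all $i$, we have $XL_0=TL_0=L_0$. Hence $QXL_0$ is a shifted cone of a map $L_0\to sL_0$, and its cohomology has dimension at most $2$. In our model, $QXL_0$ consists of two copies of $F\otimes(F'\otimes_AL_0)$, each with cohomology $L_0\otimes V$. The map $f\otimes1$ induces zero on this cohomology, because $H(F)=L_0$ lies in a single degree. The map $1\otimes g$ induces $g_*$. Therefore
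\[2n-2\,\mathrm{rk}(g_*)\leq2,\]
and $g_*$ has rank at least $m$. As $g_*$ raises the homological degree by $2$, it is nonzero on each of the $m$ summands of $V$ of negative degree.

Finally, we twist by $\rho$. The map $z\mapsto(1+\epsilon)^{-p}z$, for $z$ of quantum degree $p$, is an isomorphism of complexes of right modules from $F'_\rho$ to $F'\otimes K$. It conjugates $g$ to $(1+\epsilon)^{-2}g$. The twisted Hochschild complex of $QX$ is therefore equivalent to two copies of $V\otimes K$ joined by
\[f_*+(1+\epsilon)^{-2}g_*=-2\epsilon g_*,\]
where we have used (\ref{eqn:fg}). So $\iota$ maps the first copy of $V$ to the second by $-2g_*$, and (c) follows.
\end{proof}

Let
\[G=\sum_{r=0}^m(tq)^{2r}+tq^2\sum_{r=0}^{m-1}(tq)^{2r}.\]
This is the Poincar\'e polynomial of the span of all of the classes $u_r$ and $v_r$ other than $v_m$. The class $v_m$ contributes $ts$.

\begin{lemma}\label{lem:torus}
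Let $E_k$ be the Poincar\'e polynomial of $N(\Delta^{2k})$. Then $E_0=n$, and
\[E_k=G+s\,(E_{k-1}-1)\qquad\text{for }k\geq1.\]
In particular, for $k\geq1$, the space $N(\Delta^{2k})$ is supported in $\ell\geq0$, and its part with $\ell\leq1$ has Poincar\'e polynomial $G$.
\end{lemma}

\begin{proof}
Apply (\ref{eqn:les}) with $X=T^{k-1}$. Since $X$ comes from a positive word, $sN(X)$ is supported in degrees $h\geq2m$. By Proposition \ref{prop:Q}(b), the image of $\partial$ is contained in the span of $v_m$. The recursion will follow once we show that $\partial\neq0$.

First let $X=A$, and denote the connecting map by $\partial_A$. By Proposition \ref{prop:alpha}, $N(T)$ vanishes in degree $2m+1$, so $\partial_A\neq0$. For $i\geq1$, the class $e_i\in N(A)$ is in the image of $N(U_i)$ under $\mu_i$, and $QU_i$ is acyclic. By naturality, $\partial_A(e_i)=0$. Hence $\partial_A(e_0)\neq0$.

For general $k$, consider the element
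\[z=\sum_{j=0}^m(-1)^j(n-j)\,e_j\in\Tr(A).\]
The map $\Tr(\eta_i):\Tr(A)\to e_iAe_i$ sends $e_i$ to $2x_i$, sends $e_{i\pm1}$ to $x_i$, and kills the other idempotents. So it kills $z$ for every $i$, and $z$ is a cycle in $\Tr(X)$. The projection $X\to A$ onto the term of degree $0$ is a chain map, and by naturality it sends $\partial(z)$ to
\[\partial_A(z)=n\,\partial_A(e_0)\neq0.\]
This proves the recursion. The last statement follows by induction, since multiplication by $s$ raises $\ell$ by $2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The main step is to remove one full twist.

\begin{proposition}\label{prop:untwist}
Suppose that $\sigma\in B_n$ and $N(\sigma)\cong N(\Delta^{2k})$ for some $k\geq1$. Then $N(\Delta^{-2}\sigma)\cong N(\Delta^{2k-2})$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:pure}, the permutation of $\sigma$ has $n$ fixed points. So $\sigma$ and $\Delta^{-2}\sigma$ are pure. Let $X$ be the complex of a word for $\Delta^{-2}\sigma$, so that $N(TX)\cong N(\sigma)$. We will show that the kernel of the map $\pi$ in (\ref{eqn:les}) is spanned by $v_m$.

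We begin with the classes $u_r$. A finitely generated complex of graded free $\Q[y]$-modules is homotopy equivalent to a minimal one, whose differential vanishes mod $y$. The generators of the minimal complex have the bidegrees of the homology at $y=0$. Let $C'$ and $C$ be the minimal complexes for $\Tr^y(QX)$ and $\Tr^y(TX)$. We regard $\pi^y$ as a chain map $C'\to C$, whose reduction mod $y$ is $\pi$. Write $C'_\ell$ and $C_\ell$ for the summands in a given $\ell$-grading. Each is a free $\Q[y]$-module, and the differentials lower $\ell$ by one.

By Proposition \ref{prop:Q}(a) and (b), $C'$ has rank $2n$, and its homology at $y=1$ has dimension $2n$. So the differential of $C'$ is zero. The module $C'_0$ is free on generators of bidegrees $(2r,2r)$, for $0\leq r\leq m$.

By the hypothesis and Lemma \ref{lem:torus}, $C_{-1}=0$, and $C_0$ is also free on generators of bidegrees $(2r,2r)$, for $0\leq r\leq m$. By Lemma \ref{lem:split}, the homology of $C$ at $y=1$ has dimension $n$ in $\ell=0$. This is the rank of $C_0$, so the differential $C_1\to C_0$ vanishes at $y=1$.

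Proposition \ref{prop:Q}(a) now says that
\[\pi^y:C_0'\to C_0\]
is an isomorphism at $y=1$. This is a degree-preserving map between free modules whose generators have the same degrees. Its determinant is therefore homogeneous of degree zero, and so is a nonzero constant. Reducing mod $y$, we find that
\[\pi(u_r)\neq0\qquad\text{for }0\leq r\leq m.\]

Now consider the classes $v_r$. If $r<m$, then $\iota(\pi(v_r))=\pi(\iota(v_r))$ is a nonzero multiple of $\pi(u_{r+1})$, by Proposition \ref{prop:Q}(c). So $\pi(v_r)\neq0$. On the other hand, $v_m$ has $\ell=1$ and $h=2m+1$. By Lemma \ref{lem:torus}, $N(\sigma)$ vanishes in this bidegree, so $\pi(v_m)=0$.

The classes $u_r$ and $v_r$ lie in distinct bidegrees, and $\pi$ preserves bidegree. Hence the kernel of $\pi$ is spanned by $v_m$, and its image has Poincar\'e polynomial $G$. By (\ref{eqn:les}) and Lemma \ref{lem:torus}, the Poincar\'e polynomial of $sN(X)$ is
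\[(E_k-G)+s=sE_{k-1}.\]
Thus $N(\Delta^{-2}\sigma)\cong N(\Delta^{2k-2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
The automorphism $\sigma\mapsto\overline\sigma$ takes $\Delta^{2k}$ to $\Delta^{-2k}$. By (\ref{eqn:mirror}), we may therefore assume that $k\geq0$. Applying Proposition \ref{prop:untwist} $k$ times gives $N(\Delta^{-2k}\sigma)\cong N(1)$, which is concentrated in homological degree $0$. By Lemma \ref{lem:trivial}, $\Delta^{-2k}\sigma=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
By (A1), the top annular grading of $\AKh(L)$ is $n$, and the summand in that grading is one-dimensional. By (A4) and (A1), $L$ is obtained from the closure of some $\sigma\in B_n$ by reversing the orientation of a sublink $L_1$.

Let $\lambda$ be the linking number of $L_1$ with the remaining components, computed with the braid orientation. The top summands of $\AKh(L)$ and $\AKh(\widehat\sigma)$ both lie in homological degree $0$. So $\lambda=0$ by (A3), and
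\[\AKh(\widehat\sigma)\cong\AKh(L)\cong\AKh(\widehat{\Delta^{2k}}).\]
By (A1), $\sigma$ and $\Delta^{2k}$ have the same exponent sum. It follows that $N(\sigma)\cong N(\Delta^{2k})$, and part (a) gives $\sigma=\Delta^{2k}$.

Finally, if $L_1$ has $n_1$ components, then $\lambda=kn_1(n-n_1)$. When $k\neq0$, this forces $n_1=0$ or $n_1=n$.
\end{proof}

\begin{remark}
Integral annular Khovanov homology determines the rational homology, so it also detects these links. We make no claim over $\Z/2$, since the proof uses that $2$ and $n$ are nonzero in the ground field.
\end{remark}

\begin{remark}
The powers of the full twist are exactly the pure braids among the periodic ones. Purity is essential to our argument, as it is what allows the strands to carry distinct weights $c_i$. This leaves the following question.

\begin{question}
Does annular Khovanov homology detect the closure of $(\sigma_1\cdots\sigma_{n-1})^j$ for every $j$?
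\end{question}
\end{remark}

\end{document}
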